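\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{jheppub}
\allowdisplaybreaks

\title{The absence of linear power corrections to Z boson production at large transverse momentum at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Fixed-order predictions for the transverse momentum distribution of the $Z$ boson hold up to powers of an infrared scale $m$ divided by the hard scale $Q$. A linear correction could be comparable to the NNLO uncertainty. So far it has been excluded only for one massive gluon in processes without gluons at Born level. We show that it is absent at every order in $\alpha_s$, in a non-abelian theory, in all partonic channels and at any collider energy. The scale $m$ can be a Higgs-generated gluon mass or, in unbroken QCD, the charm or bottom quark mass. Through N$^4$LO we find that each graph, summed over its cuts, contains only even powers of $m$. The derivation confines all vertices to the past light cone of the electroweak currents, where the asymptotic regions can be enumerated completely. Beyond N$^4$LO the boson can also be produced by the rescattering of two jets, and standard power counting shows that this leaves the remainder quadratic. The perturbative prediction is therefore accurate up to $m^2/Q^2$ rather than $m/Q$.}

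\begin{document}
\maketitle

\section{Introduction}

The transverse momentum $p_T^Z$ of lepton pairs from $Z/\gamma^*$ decay is among the best measured quantities at the LHC. At large $p_T^Z$ the pair recoils against a hard parton, so the distribution constrains the gluon density and the strong coupling. This requires control of both the perturbative series and the corrections to it.

The series starts at ${\cal O}(\alpha_s)$. Gehrmann--De Ridder, Gehrmann, Glover, Huss and Morgan computed the fiducial distributions at NNLO, with scale uncertainties of 2--4\%~\cite{GGGHM}; see also Ref.~\cite{Boughezal}. Logarithms have been resummed near threshold~\cite{Becher} and at small $p_T^Z$~\cite{Camarda}. Three-loop ingredients are available~\cite{Liu,threeloop}, and the data are used in fits of parton distributions~\cite{PDF}.

All these predictions rest on leading-power factorisation~\cite{CSS}, which does not specify the size of the remainder. For $\Lambda=0.3$~GeV and $p_T^Z=20$~GeV, a term $\Lambda/p_T^Z$ is 1.5\%, whereas its square is 0.02\%. A linear term would limit the precision of the prediction however many orders were computed.

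The usual test is to introduce a small mass and look for terms linear in it. With one massive gluon, none appears in the Drell--Yan mass and rapidity distributions~\cite{BB,Dasgupta}. This agrees with the higher-twist analysis of Qiu and Sterman~\cite{QS}, and a general cancellation in inclusive observables was proposed in Ref.~\cite{AZ}. At large $p_T^Z$ the question is harder, because the recoiling jet makes the soft radiation azimuthally asymmetric. Threshold resummation for photons suggests even powers~\cite{SV}. Ferrario Ravasio, Limatola and Nason found no linear term numerically in $\gamma q\to Zq$~\cite{FLN}, and Caola et al.\ explained this analytically~\cite{Caola}. Both studies treat one massive gluon and exclude gluons at Born level, so neither covers $qg\to Zq$ or $q\bar q\to Zg$. Fontes, Horstmann, Melnikov and Tagliabue proposed to remove this restriction with the Higgs mechanism~\cite{Fontes1}. They have shown the cancellation through NNLO for heavy-quark production by a colour-neutral current~\cite{Fontes2}.

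In this paper, we treat the $Z$ boson distribution itself, with non-abelian interactions and to all orders. Let $\lambda=m/Q$. For the class of theories and smooth binnings defined in Section~\ref{sec:setup}, we obtain two results.
\begin{enumerate}
\item[(i)] Through ${\cal O}(\alpha_s^5)$, which is N$^4$LO, each graph summed over its cuts has an asymptotic expansion in even powers of $\lambda$, multiplied by logarithms.
\item[(ii)] At every order in $\alpha_s$, and for any fixed ratios of the hard scales,
\begin{equation}
\sigma=\sigma_{\rm LP}+{\cal O}\big(\lambda^2\ln^p\lambda\big),
\label{eq:main}
\end{equation}
where $\sigma_{\rm LP}$ is the leading-power cross section and $p$ depends on the order.
\end{enumerate}
We do not compute the N$^3$LO coefficient. The improvement on Ref.~\cite{GGGHM} and its successors is one power of $\lambda$ in the accuracy of the prediction, at NNLO and at every higher order.

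Our starting point is the largest-time equation~\cite{Veltman,Weinberg}. The role of causality in leading-power factorisation is well known~\cite{CSS,Aybat,Zhou}, and coordinate-space formulations exist~\cite{Erdogan}. The removal of odd collinear terms by transverse reflection appears at one loop in Ref.~\cite{Caola}. The new step is to use the geometry of the past light cone to find all regions at all powers. No list of momentum modes is assumed.

\section{Setup}
\label{sec:setup}

We consider a renormalisable gauge theory in Feynman gauge. Each field is either massless or has a mass equal to a fixed multiple of $m$. The cases of interest are:
\begin{enumerate}
\item[(a)] QCD with massless light quarks and massive charm and bottom quarks;
\item[(b)] the spontaneously broken theory of Ref.~\cite{Fontes1}, with massless quarks and with gluon and Higgs masses of order $m$;
\item[(c)] the abelian theory with a massive gluon used in Refs.~\cite{FLN,Caola}.
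\end{enumerate}
The incoming partons are massless and averaged over colour. In case (b) they are quarks or antiquarks, and gluon-initiated subprocesses arise through their collinear splitting.

We work in $d=4-2\epsilon$ dimensions. A term of order $\lambda^n$ means a sum of terms $\lambda^{n+k\epsilon}$, which become $\lambda^n$ times logarithms on expansion in $\epsilon$. Counterterms and the normalisation of the external legs do not mix different $n$.

The integrand of every graph is an even function of $m$. A closed fermion loop contains an even number of mass insertions, since traces of an odd number of Dirac matrices vanish. In case (b), a vertex is odd in the vacuum expectation value exactly when it has an odd number of scalar legs. There are no external scalars, so such vertices occur in pairs. Odd powers could therefore only come from the integrations.

The cross section for a lepton pair of momentum $q$ is
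\begin{equation}
\sigma[w]=\frac1{2s}\int\!\frac{d^4q}{(2\pi)^4}\,w_{\mu\nu}(q)\int\! d^4x\,e^{-iq\cdot x}\,
\langle P_1P_2,{\rm in}|J^\mu(x)J^\nu(0)|P_1P_2,{\rm in}\rangle ,
\label{eq:sigma}
\end{equation}
where $J$ is the electroweak current. The weight $w$ contains the boson propagators, the leptonic tensor, the lepton cuts and the bin. We take it to be smooth, with compact support in $q^2>0$, $q^0>0$. Its Fourier transform $\tilde w(x)$ then decreases faster than any power. We write $Q$ for the common order of $m_{\ell\ell}$, $p_T^Z$ and $\sqrt s$.

Our light-cone coordinates are $x^\pm=x^0\pm x^3$, so that $x^2=x^+x^--x_\perp^2$. We replace the incoming plane waves by packets
\begin{equation}
\phi_1(x)=\int\! dP^+f_1(P^+)\,e^{-iP^+x^-/2},\qquad
\phi_2(x)=\int\! dP^-f_2(P^-)\,e^{-iP^-x^+/2},
\label{eq:packets}
\end{equation}
times constant spinors or polarisation vectors. The $f_i$ are smooth, with compact support at positive momenta of order $Q$. The partons thus occupy two sheets, $|x^-|\lesssim1/Q$ and $|x^+|\lesssim1/Q$. These cross on the \emph{collision plane} $x^+=x^-=0$.

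In this state $\Psi$, the local production rate is
\begin{equation}
r(X)=\int\! d^4x\,\tilde w_{\mu\nu}(x)\,\langle\Psi|J^\mu(X+x/2)\,J^\nu(X-x/2)|\Psi\rangle .
\label{eq:rate}
\end{equation}
It does not depend on $X_\perp$. Integration over $X^\pm$ equates the momenta in the bra and the ket. Hence $\int dX^+dX^-\,r(X)$ is the average of $\sigma[w]$ with a weight proportional to $|f_1|^2|f_2|^2$. Since the $f_i$ are arbitrary, it suffices to establish (i) and (ii) for this integral.

\section{The local production rate}
\label{sec:local}

We first keep both currents within a fixed multiple of $1/Q$ of the origin. Let $R(\lambda)$ be the contribution of one graph to $\langle\Psi|J(x_1)J(x_2)|\Psi\rangle$, summed over cuts and integrated against a smooth function of $x_1,x_2$ with such a support. We show that, at any order in $\alpha_s$,
\begin{equation}
R(\lambda)\sim\sum_{j\ge j_0}\ \sum_k c_{jk}(\epsilon)\,\lambda^{2j+k\epsilon},\qquad j\in\mathbb Z ,
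\label{eq:even}
\end{equation}
where the sum over $k$ is finite and the $c_{jk}$ may be polynomials in $\ln\lambda$.

\subsection{Causality}

Summing over cuts means labelling each interaction vertex $+$ (amplitude) or $-$ (conjugate amplitude), with opposite signs for the two labels. Suppose that some vertices lie outside the causal past of both currents, and let $v$ be the latest of them. Then $v$ is not in the causal past of any other vertex. Each propagator attached to $v$ is therefore the same Wightman function for both labels of $v$. The external waves do not depend on the label either, so the two terms cancel~\cite{Veltman,Weinberg}.

Choose a point $T$ on the time axis, a fixed multiple of $1/Q$ in the future, and put $y=T-x$. If $T$ is late enough, every surviving vertex satisfies $y^\pm\ge4/Q$ and $y_\perp^2<y^+y^-$. Without changing $R$, we may then multiply each vertex by
\begin{equation}
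\chi(y)=\vartheta(Qy^+)\,\vartheta(Qy^-)\,\chi_0\!\left(\frac{y_\perp^2}{y^+y^-}\right).
\label{eq:chi}
\end{equation}
Here $\vartheta$ rises smoothly from 0 to 1 between 2 and 3, and $\chi_0$ falls smoothly from 1 to 0 between $3/2$ and 2. After this insertion we treat each labelling separately.

The coordinates $y^\pm$ now have a fixed sign, and they bound the transverse coordinates. Each vertex has only two independent scales.

\subsection{Decomposition into cells}

Let $h$ be smooth, supported in $(1/2,2)$, with $\int dt\,h(t)/t=1$. For each interaction vertex and each sign we insert $1=\int (dY_v^\pm/Y_v^\pm)\,h(y_v^\pm/Y_v^\pm)$. This gives
\begin{equation}
R(\lambda)=\int_{1/Q}^\infty\prod_v\frac{dY_v^+}{Y_v^+}\frac{dY_v^-}{Y_v^-}\;F(Y,\lambda).
\label{eq:cells}
\end{equation}
In the cell integral $F$ we substitute
\begin{equation}
y_v^\pm=Y_v^\pm\,\xi_v^\pm,\qquad y_{v\perp}=\sqrt{Y_v^+Y_v^-}\;u_v .
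\label{eq:rescale}
\end{equation}
This is a boost combined with a dilatation, so it preserves the light cone at each vertex. The new variables are bounded: $1/2<\xi_v^\pm<2$ and $u_v^2<8$. The currents are treated as two further vertices with $Y^\pm=1/Q$.

For a line joining $v$ and $w$, let $Y_>^\pm=\max(Y_v^\pm,Y_w^\pm)$, $\rho_v^\pm=Y_v^\pm/Y_>^\pm$ and $\kappa^2=m^2Y_>^+Y_>^-$. Then $(y_v-y_w)^2=Y_>^+Y_>^-\,z$, with
\begin{equation}
z=(\rho_v^+\xi_v^+-\rho_w^+\xi_w^+)(\rho_v^-\xi_v^--\rho_w^-\xi_w^-)
-\Big(\sqrt{\rho_v^+\rho_v^-}\,u_v-\sqrt{\rho_w^+\rho_w^-}\,u_w\Big)^2 .
\label{eq:z}
\end{equation}
This is a polynomial in the $\sqrt\rho$. A scalar propagator has the form
\begin{equation}
(Y_>^+Y_>^-)^{\epsilon-1}\Big[(-z)^{\epsilon-1}G_1(\kappa^2z)+(\kappa^2)^{1-\epsilon}G_2(\kappa^2z)\Big],
\label{eq:prop}
\end{equation}
where $G_1$ and $G_2$ are entire and the $i0$ prescription is fixed by the labels. Numerators and derivative couplings add derivatives and monomials in $\sqrt{Y^\pm}$ and $m$.

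Up to exchanging $v\leftrightarrow w$ or $+\leftrightarrow-$, Eq.~\eqref{eq:z} has three hierarchical limits:
\begin{align}
\rho_w^+\to0:&\qquad z\to\xi_v^+(\rho_v^-\xi_v^--\rho_w^-\xi_w^-)-\rho_v^-u_v^2,
\label{eq:lim1}\\
\rho_w^+,\rho_w^-\to0:&\qquad z\to\xi_v^+\xi_v^--u_v^2,
\label{eq:lim2}\\
\rho_w^+,\rho_v^-\to0:&\qquad z\to-\xi_v^+\xi_w^-<-\tfrac14 .
\label{eq:lim3}
\end{align}
The last one describes a line between vertices of widely different rapidity. It is never singular and does not depend on the transverse coordinates. This is how Glauber exchange is excluded, at every power. In the other two limits, $z=0$ requires $v$ to be the earlier vertex, and the gradient of $z$ at $v$ is then a non-zero null vector.

\subsection{The cell integrals have no pinch}
\label{sec:nopinch}

We use the standard criterion for products of propagators~\cite{Hormander,BF}. Their integral against a smooth function of compact support depends smoothly on parameters unless the coordinate-space Landau equations have a solution. A solution assigns momenta, not all zero, to lines with $z=0$. Each momentum is proportional to the gradient of $z$, and the momenta sum to zero at every vertex. Coincident vertices with the same label form a renormalised subgraph and count as one vertex.

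The cutoffs are smooth in the cell variables and inject no momentum into these equations. The same is true of the external waves. For example, $\phi_1$ is independent of $Y^+$, and all its $\xi$ derivatives decrease faster than any power of $QY^-$.

The $i0$ prescriptions fix the flow of positive energy. It runs from the earlier to the later of two $+$ vertices, from a $+$ vertex to a $-$ vertex, and from the later to the earlier of two $-$ vertices. The momentum of a line is non-zero at its earlier end. By Eqs.~\eqref{eq:lim1}--\eqref{eq:lim3} this remains true in all limits, although the rescaled momentum at the later end may vanish.

Take the earliest $+$ vertex at which some momentum is non-zero. No line brings energy into it, since such a line would start at a still earlier $+$ vertex. All its momenta are outgoing and lie in the closed forward cone, so they cannot sum to zero. Likewise, at the earliest such $-$ vertex all momenta are incoming. The Landau equations have no solution, either at generic $\rho$ or in any limit. The argument would fail for vertices in the future, where the solutions are the final-state jets, but those vertices have already cancelled.

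The same reasoning applies to massive lines with $\kappa\gg1$. Apart from contact terms, such a line carries an on-shell momentum of order $\kappa$ or more in cell units, and there is no source for this momentum. Up to terms smaller than any power of $1/\kappa$, these lines therefore occur only inside subgraphs that shrink to points. Such subgraphs have the usual large-mass expansion in powers of $1/m^2$~\cite{Smirnov}.

We conclude that $F$ has a simple form once we fix the ordering of the $Y^+$, the ordering of the $Y^-$, and which $\kappa$ exceed one. It is a finite sum of monomials, with exponents linear in $\epsilon$, times functions that are smooth up to the boundary in $\sqrt\rho$, in $\kappa^2$ or $1/\kappa^2$, and in $1/(QY^\pm)$.

\subsection{The sum over cells}

Define $A_v=\ln(QY_v^+)$, $B_v=\ln(QY_v^-)$ and $\ell=-\ln\lambda$. All are non-negative, and the currents have $A=B=0$. The ranges just described are separated by the hyperplanes
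\begin{equation}
A_v=A_w,\qquad B_v=B_w,\qquad A_v+B_w=2\ell .
\label{eq:planes}
\end{equation}
These divide the space of $(A,B,\ell)$ into polyhedral cones.

An edge of such a cone with $\ell>0$ corresponds to an isolated solution of some of the equations at $\ell=1$. In the variables $A_v$ and $2-B_v$, each equation either equates two variables or sets one of them to 0 or 2. A solution is isolated only if every variable is tied to one of these constants. Otherwise all variables tied to it could be shifted together. Every edge therefore has the form
\begin{equation}
(A_v,B_v)=(a_v,b_v),\qquad a_v,b_v\in\{0,2\},\qquad \ell\in\{0,1\},
\label{eq:edges}
\end{equation}
where the edges with $\ell=0$ have been normalised in the same way.

The vertices on an edge are hard $(0,0)$, collinear $(2,0)$ or $(0,2)$, or ultrasoft $(2,2)$. A soft gluon with momentum of order $m$, the usual source of linear terms, would correspond to $(1,1)$. This is not an edge, because nothing fixes the rapidity of the gluon.

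As in geometric sector decomposition~\cite{KU}, we split each cone into simplicial cones without adding edges. In one of them, with edges $e_i$, we write $(A,B,\ell)=-\sum_ie_i\ln t_i$ with $0<t_i\le1$. Each small parameter of Section~\ref{sec:nopinch} is a monomial in the $t_i$ with non-negative integer exponents. So $F$ has a joint expansion in terms $\prod_it_i^{\,n_i+k_i\epsilon}$ with integer $n_i$.

Only even $n_i$ occur. Varying one $t=t_i$ amounts to the scaling
\begin{equation}
y_v^+\propto t^{-a_v},\qquad y_v^-\propto t^{-b_v},\qquad
y_{v\perp}\propto t^{-(a_v+b_v)/2}\,u_v,\qquad m\propto t^{\ell_i}.
\end{equation}
The integrand is even in $m$, and the integer part of the power in each measure is $t^{-2(a_v+b_v)}$. Odd powers of $t$ thus enter only through $u_v/t$ and $t\,\partial/\partial u_v$ at collinear vertices. Each odd term of the expansion changes sign when all collinear $u_v$ are reversed. The cutoffs are even in $u_v$ and the external waves do not depend on it, so these terms integrate to zero.

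Finally, the Mellin transform of Eq.~\eqref{eq:cells} is
\begin{equation}
\int_0^1\frac{d\lambda}{\lambda}\,\lambda^{-\zeta}R(\lambda)
=\sum_{\rm cones}{\cal J}\int_0^1\prod_i\frac{dt_i}{t_i}\,t_i^{-\zeta\ell_i}\;F(t),
\label{eq:mellin}
\end{equation}
with constant Jacobians ${\cal J}$. Its poles lie at $\zeta=n_i+k_i\epsilon$ for edges with $\ell_i=1$. Since every $n_i$ is even, this proves Eq.~\eqref{eq:even}.

The edges with $\ell_i=0$ do not involve $\zeta$. They produce the infrared poles of the massless partonic cross section, and $\epsilon$ regulates them whenever the distant part of the graph contains a massless loop. The only other possibilities are self-energies on the incoming legs, which are amputated, and a single gluon exchanged with a forward-scattered incoming parton, which vanishes in the colour average.

\section{The {\boldmath$Z$} boson transverse momentum distribution}
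\label{sec:pt}

It remains to integrate Eq.~\eqref{eq:rate} over $X$. Large separations $x$ are suppressed by $\tilde w$, so we must only consider $L=\max|X^\pm|\gg1/Q$. Momenta of order $Q$ then propagate classically. By the Coleman--Norton analysis~\cite{CN,LS}, $r(X)$ is smaller than any power of $1/(QL)$ unless a classical process delivers the momentum $q$ to the point $X$, in both the amplitude and its conjugate.

\subsection{Orders up to N$^4$LO}

Since $q^2\sim Q^2$, at least two energetic partons must meet at $X$ at a finite angle. Before any hard collision, energetic partons move within the two sheets. Partons in the same sheet are parallel, and partons in different sheets meet only on the collision plane. A parton that leaves this plane at a wide angle has increasing $x^+$ and $x^-$, so it never meets either sheet again. Partons leaving the same point diverge.

Production away from the collision plane thus requires two hard collisions at different points of the plane, followed by the fusion of one jet from each. Each incoming parton must first split, at the cost of one factor $g_s$. Each of the two collisions costs at least $g_s^2$, and the final fusion $q\bar q\to Z$ costs none. The amplitude is of order $g_s^6$, and this rescattering first enters the cross section at ${\cal O}(\alpha_s^6)$.

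At lower orders $r(X)$ decreases faster than any power of $QL$. The bound contains at most a fixed power of $1/\lambda$, so the region $QL>\lambda^{-\delta}$ is negligible for any $\delta>0$. The remainders of Eq.~\eqref{eq:even} grow at most polynomially with $QL$, because they involve finitely many derivatives of the packets. The expansion can therefore be integrated term by term, which gives result (i).

Negative powers of $\lambda$ cancel in the gauge-invariant sum of graphs, by the usual infrared power counting~\cite{LS,CSS}. The $\lambda^0$ term is $\sigma_{\rm LP}$. Equation~\eqref{eq:main} follows through N$^4$LO.

\subsection{Higher orders}

From ${\cal O}(\alpha_s^6)$ onwards, Eq.~\eqref{eq:even} still holds at each $X$, but $r(X)$ has a power tail. We bound it for the sum of graphs, using the power counting that is standard for multiple hard scattering~\cite{DOS}. Logarithms are omitted in these estimates.

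The two jets meet at a finite angle after a distance $L$, so the primary collisions are separated by $b\sim L$. The density of a parton pair at transverse separation $b$ is of order $1/b^2$, and each collision has a cross section of order $1/Q^2$. The two primary collisions thus have a cross section of order $Q^{-4}\int d^2b/b^4\sim Q^{-4}L^{-2}$. The impact parameter of the two jets is spread over an area $L^2$, so they fuse with probability $1/(QL)^2$. Relative to the Born cross section, of order $1/Q^2$,
\begin{equation}
\frac1\sigma\,\frac{d\sigma}{d\ln L}\sim\frac1{(QL)^4}.
\label{eq:tail}
\end{equation}

At fixed $L$, the expansion of Section~\ref{sec:local} proceeds in the value of $\kappa^2$ on the lines of the hard part. The longest-lived of these lines form the parton pairs, which need a time $QL^2$ to reach the separation $L$. The hard part therefore lies within $y^\pm\lesssim QL^2$, and the expansion parameter is at most $(mQL^2)^2$. By Eq.~\eqref{eq:even} there is no term of first order in $mQL^2$. Where this parameter exceeds one, we bound both the full contribution and its leading-power part by Eq.~\eqref{eq:tail}. The total deviation from leading power is then bounded by
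\begin{equation}
\int_{1/Q}^\infty\frac{dL}{L}\,\frac{\min\{1,(mQL^2)^2\}}{(QL)^4}
=\lambda^2\left(\frac12\ln\frac1\lambda+\frac14\right).
\label{eq:bound}
\end{equation}
This gives result (ii). Rescattering may produce powers that are not even beyond $\lambda^2$, and we make no statement about them.

\subsection{A one-loop check}

The absence of odd powers can be checked directly near the partonic threshold in theory (b). Let $n_1$, $n_2$ and $n_3$ be the directions of the beams and of the jet. A soft gluon of momentum $k$ adds an amount proportional to $n_3\cdot k$ to the squared recoil mass. In Laplace space, its emission from the colour dipole $(i,j)$ gives
\begin{equation}
I_{ij}(m^2)=\int\! d^4k\,\delta_+(k^2-m^2)\,\frac{n_i\cdot n_j}{(n_i\cdot k)(n_j\cdot k)}\,e^{-\tau\,n_3\cdot k}.
\end{equation}
For the dipoles $(1,3)$ and $(2,3)$, and for the virtual corrections, the mass enters only through $\int d^2k_\perp/(k_\perp^2+m^2)$, which yields a logarithm.

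The dipole $(1,2)$ has the azimuthal asymmetry that motivated Ref.~\cite{FLN}. We write $1/(n_i\cdot k)=\int_0^\infty ds_i\,e^{-s_in_i\cdot k}$ and use
\begin{equation}
\int_{k^0>|\vec k|}\!d^4k\,(k^2)^{\nu-1}e^{-k\cdot x}=2^{2\nu+1}\pi\,\Gamma(\nu)\Gamma(\nu+1)\,(x^2)^{-\nu-1}.
\end{equation}
Here $x=s_1n_1+s_2n_2+\tau n_3$. After rescaling the $s_i$, we have $x^2=b_T^2(s_1s_2+s_1+s_2)$ with $b_T^2=2\tau^2(n_1\cdot n_3)(n_2\cdot n_3)/(n_1\cdot n_2)$, and the measure becomes $\frac12b_T^2\,ds_1ds_2$. The remaining integral equals $\Gamma(\nu)\Gamma(1-\nu)/\nu$, so that
\begin{equation}
\int_0^\infty\! dm^2\,(m^2)^{\nu-1}I_{12}(m^2)=\pi\left(\frac4{b_T^2}\right)^{\nu}\Gamma(\nu)^3\,\Gamma(1-\nu),\qquad 0<\nu<1 .
\end{equation}
The small-mass expansion is generated by the poles at $\nu=0,-1,-2,\dots$, and there is none at a half-integer. The triple pole at $\nu=-1$ gives a term $m^2b_T^2\ln^2(m^2b_T^2)$, of the size allowed by Eq.~\eqref{eq:main}.

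\section{Double-differential distributions}

The weight $w$ is an arbitrary smooth function of $q$. The coefficient of the linear term therefore vanishes as a distribution in $q$, for every component of the hadronic tensor. This covers the double-differential distributions in $(p_T^Z,m_{\ell\ell})$ and $(p_T^Z,y^Z)$ studied in Ref.~\cite{GGGHM}, and all lepton angular distributions. Smooth lepton cuts only modify $w$. For sharp cuts and bins the conclusion holds wherever the expansion can be integrated term by term. In the low-mass bins, the relevant expansion parameter is $m/m_{\ell\ell}$.

In case (a) the result concerns QCD itself. Treating charm and bottom quarks as massless partons, with the usual matching of the parton distributions, causes an error of order $m_q^2/Q^2$ up to logarithms. At $p_T^Z=20$~GeV, the factor multiplying the bottom-quark contributions is thus about $0.06$ rather than $0.24$.

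The argument requires that only the lepton pair is measured. A jet requirement or a flavour tag acts on the final state and spoils the largest-time cancellation. The fiducial cross section used to normalise the data is also not covered. It includes $p_T^Z=0$, where symmetric lepton cuts give the acceptance a term linear in $|p_T^Z|$~\cite{cuts}, so that $w$ is not smooth. Any linear sensitivity of a normalised distribution at large $p_T^Z$ can therefore enter only through its overall normalisation.

\section{Summary and Conclusions}

We have shown that the transverse momentum distribution of the $Z$ boson has no correction linear in an infrared mass at any order of perturbation theory. This extends the one-gluon abelian results of Refs.~\cite{FLN,Caola} to non-abelian interactions, to gluons at Born level and to arbitrary loop order. It also applies to the charm and bottom masses in unbroken QCD.

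The reason is that the measurement involves only local currents. All vertices can be confined to their past light cone, where there are no final-state jets and no Glauber singularities. The remaining scalings have even exponents, and transverse reflection removes the odd terms of the expansion around them. Through N$^4$LO this excludes all odd powers, graph by graph. At higher orders we have relied in addition on standard power counting for jet rescattering, which excludes the linear term.

These statements are perturbative. Reading them as the absence of a correction $\Lambda_{\rm QCD}/p_T^Z$ in proton collisions involves the usual identification of infrared sensitivity with non-perturbative effects. With that identification, the leading such correction has a natural size below one per mille for $p_T^Z>20$~GeV and $m_{\ell\ell}$ near $M_Z$. It then limits neither the NNLO prediction nor a future N$^3$LO one.

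\end{document}
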